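\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\modP}[1]{\#_{#1}\mathrm{P}}
\newcommand{\Hom}[2]{\#_{#1}\mathrm{Hom}_{#2}}
\newcommand{\Pin}[2]{\#_{#1}\mathrm{Pin}_{#2}}
\newcommand{\CSP}[1]{\#_{#1}\mathrm{CSP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Counting Homomorphisms from Bounded-Degree Graphs,\\ Modulo Any Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of counting, modulo an integer~$k$, the homomorphisms from an input graph of bounded degree to a fixed graph~$H$. For prime~$k$ and unrestricted inputs, Bulatov and Kazeminia classified this problem, proving a conjecture of Faben and Jerrum. Their theorem covers neither prime powers nor bounded degrees. We prove a dichotomy for every~$H$ and every~$k$: either the problem is in polynomial time for all degree bounds, or it is $\modP{p}$-hard for some degree bound and some prime~$p$ dividing~$k$. The criterion is explicit and decidable. The hardness gadgets are obtained non-constructively, by applying a modular version of Lov\'asz's theorem to products of graphs. We also show that, without a degree bound, the graph problems modulo~$p^2$ include every counting constraint satisfaction problem modulo~$p$, up to polynomial-time equivalence.
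\end{abstract}

\section{Introduction}

A homomorphism from a graph~$G$ to a graph~$H$ assigns a vertex of~$H$ to each vertex of~$G$ so that adjacent vertices receive adjacent values. Suitable choices of~$H$ turn homomorphisms into familiar objects. The clique~$K_n$ gives proper $n$-colourings, and an edge with a loop at one end gives independent sets.

Write $\hom(G,H)$ for the number of homomorphisms. For a fixed graph~$H$ and integer $k\geq2$, let $\Hom{k}{}(H)$ be the problem of computing $\hom(G,H)\bmod k$ from~$G$. Let $\Hom{k}{\Delta}(H)$ be its restriction to inputs of maximum degree at most~$\Delta$. The complexity depends on both $H$ and~$k$. For example, counting homomorphisms to the four-vertex path is trivial modulo~$2$ but hard modulo~$4$~\cite{GLS}.

The study of these problems began with Faben and Jerrum~\cite{FJ}. Let $p$ be prime. If $H$ has an automorphism of order~$p$, then deleting the vertices that it moves preserves all homomorphism counts modulo~$p$. Repeating this leads to a graph~$H^{*p}$, unique up to isomorphism, that has no such automorphism. Call a graph \emph{elementary} if each of its components is a single vertex, a complete bipartite graph, or a complete graph with a loop on every vertex. The empty graph is elementary. The following was conjectured for $p=2$ by Faben and Jerrum.

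\begin{theorem}[Bulatov and Kazeminia~\cite{BK22}]\label{thm:BK}
If $H^{*p}$ is elementary, then $\Hom{p}{}(H)$ is in $\FP$. Otherwise, it is $\modP{p}$-complete.
\end{theorem}

This leaves two questions. The first is what happens for composite moduli. G\"obel, Lagodzinski and Seidel~\cite{GLS} describe the obstacles there, and prime powers are explicitly left aside in~\cite{BK22}. The second is whether hardness survives a bound on the degree, as it does for exact counting~\cite{DG}. We classify the bounded-degree problem for all graphs and all moduli. Two definitions are needed to state the result.

Vertices are \emph{twins} if they have the same neighbourhood. Given a graph~$F$, delete all twin classes whose size is divisible by~$p$. This may create new twins, so repeat until no such class remains. The result is the \emph{twin reduction} $\tr_p(F)$.

Let $\emb(F,H)$ be the number of isomorphisms from~$F$ to induced subgraphs of~$H$, and let $q$ be a prime power. Take one graph from each isomorphism class of non-empty induced subgraphs of~$H$, and process these from largest to smallest. For each such~$F$, let $c_F$ be the least non-negative integer with
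\begin{equation}\label{eq:coeff}
 c_F\,|\Aut(F)|\;\equiv\;\emb(F,H)-\sum_{K:\,|V(K)|>|V(F)|}c_K\,\emb(F,K)\pmod q .
\end{equation}
It exists because every number $\emb(F,\cdot)$ is a multiple of $|\Aut(F)|$. The graphs~$F$ with $c_F\neq0$ are the \emph{$q$-constituents} of~$H$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph and let $k\geq2$. Call a prime $p\mid k$ \emph{hard} if, for the largest power~$q$ of~$p$ dividing~$k$, there is a $q$-constituent~$F$ of~$H$ such that $\tr_p(F)$ is not elementary.
\begin{enumerate}
\item If no prime is hard, then $\Hom{k}{\Delta}(H)$ is in $\FP$ for every~$\Delta$.
\item Otherwise, there is a~$\Delta$ such that $\Hom{k}{\Delta}(H)$ is $\modP{p}$-hard for every hard prime~$p$.
\end{enumerate}
\end{theorem}

For example, the four-vertex path is one of its own $4$-constituents and has no twins, so it is hard modulo~$4$. For $H=K_n$, the largest $q$-constituent is~$K_j$, where $j$ is maximal with $q\nmid n(n-1)\cdots(n-j+1)$, if there is such a $j\geq1$. Thus, counting $n$-colourings modulo~$k$ falls in the first case exactly when $k\mid n(n-1)(n-2)$.

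For prime moduli, we obtain the following strengthening of Theorem~\ref{thm:BK}. Our proof does not use that theorem.

\begin{corollary}\label{cor:prime}
If $H^{*p}$ is not elementary, then $\Hom{p}{\Delta}(H)$ is $\modP{p}$-complete for some~$\Delta$.
\end{corollary}

Section~\ref{sec:modular} gives background on modular counting, Section~\ref{sec:beyond} describes the proof, and Section~\ref{sec:whydegree} explains the role of the degree bound.

\subsection{Counting modulo $k$}\label{sec:modular}

The class $\modP{k}$ consists of the functions $f\bmod k$ with $f\in\#\mathrm{P}$. Counting the satisfying assignments of a 3-CNF formula modulo~$k$ is complete for it~\cite{Faben}. By the Chinese remainder theorem, computing a number modulo~$k$ amounts to computing it modulo each maximal prime power dividing~$k$. Moreover, any $\#\mathrm{P}$ function can be computed modulo~$p^r$ with a $\modP{p}$ oracle~\cite{BG}. So $\modP{p}$-hardness is the appropriate notion of hardness for the modulus~$p^r$.

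Modulo~$p$, we may ignore any family of homomorphisms whose size is divisible by~$p$. Modulo~$p^r$, the family can be ignored only when it has supplied $r$ factors of~$p$. A global symmetry of~$H$ supplies these factors once. A class of $p$~twins supplies one for every input vertex that is mapped to it. This difference is the reason that automorphisms and twins enter Theorem~\ref{thm:main} separately.

\subsection{Going beyond prime moduli}\label{sec:beyond}

\subsubsection{Pinning}

Hardness proofs in this area \emph{pin} input vertices to chosen vertices of~$H$. Pinning is simulated by a linear combination of oracle calls. This works for a bounded number of pinned vertices, so all vertices with the same label must first be merged. That step produces large degrees.

Modulo~$q$, we show that $\hom(\cdot,H)$ is the linear combination $\sum_F c_F\hom(\cdot,F)$. From it, we can extract the count for one constituent, modulo~$p$, with a bounded number of pins. The constituent may have automorphisms of order~$p$, and it may have twin classes that cancel.

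\subsubsection{Twins}

Only a bounded number of input vertices can be mapped to the cancelling twin classes without making the contribution zero. In a graph of bounded degree, these vertices have a bounded number of neighbours. We can therefore remove the classes by exhaustive search. This gives the algorithm.

\subsubsection{Gadgets}

For hardness, we need to manufacture arbitrarily many pinned vertices from a few. A linear combination of gadgets is useless here, since expanding it at many places gives exponentially many terms. We need single gadgets.

We take our method from G\"obel, Goldberg and Richerby~\cite{GGR}. In the bipartite case of their dichotomy for square-free graphs, they apply a modulo-$2$ version of Lov\'asz's theorem~\cite{Lovasz} to two different targets. The graph that distinguishes the targets is the gadget, and it never has to be constructed. Their targets are $H$ and a single edge. Ours are products of copies of one bipartite graph, with different distinguished vertices. This yields gadgets that are non-zero on a prescribed set of tuples and zero on all others. Such gadgets can copy pins and can express clauses directly.

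\subsection{Degrees}\label{sec:whydegree}

When $k$ is square-free, the first case of Theorem~\ref{thm:main} holds without any degree bound, because each graph $H^{*p}$ with $p\mid k$ is then elementary. For other moduli, we do not classify the unrestricted problem. The next result shows what doing so would entail. For a finite relational structure~$A$, let $\CSP{p}(A)$ be the problem of counting homomorphisms to~$A$ modulo~$p$.

\begin{theorem}\label{thm:universal}
For every prime~$p$ and finite relational structure~$A$, there is a loop-free graph~$H$ such that $\Hom{p^2}{}(H)$ is polynomial-time Turing equivalent to $\CSP{p}(A)$, while $\Hom{p^2}{\Delta}(H)$ is in $\FP$ for every~$\Delta$.
\end{theorem}

Thus, a dichotomy for graphs modulo~$p^2$ with unrestricted inputs would give a dichotomy for all counting constraint satisfaction problems modulo~$p$. The latter problem is posed in~\cite{KB25,BK25}, where partial results are obtained.

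The bound~$\Delta$ in Theorem~\ref{thm:main} depends on $H$ and~$k$. Dyer and Greenhill~\cite{DG} conjectured that degree~$3$ always suffices for hardness of exact counting. In the modular setting, no absolute bound suffices (Proposition~\ref{prop:degree}), unless $\modP{p}\subseteq\FP$.

\subsection{Related work}

Before Theorem~\ref{thm:BK} was proved, it was established for several classes of targets~\cite{FJ,GGRcactus,GGR,GLS,KB19,FGRZ,LGCF}. Guo, Huang, Lu and Xia~\cite{GHLX} classified weighted Boolean constraint satisfaction problems for every modulus. For exact counting, the bounded-degree dichotomy of~\cite{DG} was extended to non-negative weights by Govorov, Cai and Dyer~\cite{GCD} and to complex weights by Cai and Govorov~\cite{CG20}. Those proofs use polynomial interpolation, which is not available over a fixed finite field.

Several of our tools have predecessors. Bulatov and Kazeminia~\cite{BK22} introduced the use of automorphisms of graph products to prove that modular gadgets exist. The description of such automorphisms is classical for non-bipartite graphs~\cite{HIK} and is extended to bipartite graphs in~\cite{BK22}. We include a short proof of the form that we need, along the lines of Hashimoto's refinement theorem for posets~\cite{Hashimoto}. Weighted versions of Lov\'asz's theorem over arbitrary fields are due to Cai and Govorov~\cite{CG21}. The extraction of one term from a linear combination of homomorphism counts appears in~\cite{CDM} and, modulo a prime, in~\cite{LGCF}. Theorem~\ref{thm:universal} is in the spirit of Feder and Vardi's encodings of constraint satisfaction problems by graphs~\cite{FV}.

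\subsection{Organisation}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:pinning} contains the algorithm and the pinning reduction. Section~\ref{sec:gadgets} defines hardness gadgets and uses them in a reduction, and Section~\ref{sec:finding} proves that they exist. The dichotomy is assembled in Section~\ref{sec:main}. Section~\ref{sec:degree} proves the results about the degree bound.

\section{Notation}\label{sec:notation}

Throughout, $p$ is a prime and $\leq$ between problems denotes polynomial-time Turing reducibility.

\paragraph{Graphs.} Graphs are finite and undirected. As in~\cite{FJ}, they may have loops but not parallel edges. Input graphs are non-empty. If $H$ has no loops, then inputs with loops have no homomorphisms to it, so our results hold for simple inputs in that case. The neighbourhood of~$v$ is~$N(v)$, and the degree of~$v$ is $|N(v)|$. Whether two vertices are adjacent depends only on their twin classes.

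\paragraph{Partially labelled graphs.} A \emph{partially $F$-labelled graph}~$J$ is a graph in which some vertices are pinned to vertices of~$F$. We write $\hom(J,F)$ for the number of homomorphisms that respect the pins. The problem $\Pin{k}{t,\Delta}(F)$ asks for $\hom(J,F)\bmod k$, given $J$ with at most $t$~pinned vertices and maximum degree at most~$\Delta$.

\paragraph{Bigraphs.} A \emph{bigraph} is a bipartite graph with designated left and right sides. All maps between bigraphs preserve sides. In a \emph{product} of bigraphs, the left vertices are the tuples of left vertices, the right vertices are the tuples of right vertices, and adjacency is required in every coordinate. Call a bigraph \emph{thin} if it is connected, has at least one edge and has no distinct twins.

A product is thin if and only if all its factors are. Indeed, neighbourhoods in a product are products of neighbourhoods, and walks of equal parity can be padded to equal length. A thin bigraph other than a single edge has at least two vertices on each side. It is \emph{prime} if, whenever it is a product of two bigraphs, one of them is a single edge. Every thin bigraph other than a single edge is therefore a product of primes.

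\paragraph{Targets and gadgets.} Fix a finite set of \emph{terminals}, each assigned a side. A \emph{gadget} is a bigraph whose vertex set contains the terminals. In particular, different terminals are different vertices. A \emph{target} is a thin bigraph~$K$ with weights $w\colon V(K)\to\Fp\setminus\{0\}$ and a map~$\kappa$, not necessarily injective, from the terminals to~$V(K)$. For a gadget~$J$, define
\[
 Z_K(J)=\sum_{\varphi}\ \prod_{u\text{ not a terminal}}w(\varphi(u))\ \in\Fp ,
\]
where the sum is over the homomorphisms $\varphi\colon J\to K$ that extend~$\kappa$. Gluing gadgets along their terminals multiplies their values. In a product of targets, we multiply the weights and define $\kappa$ coordinatewise, so $Z_{K\times K'}=Z_KZ_{K'}$. An \emph{isomorphism} of targets must respect the terminal maps but need not preserve the weights.

\section{Constituents and pinning}\label{sec:pinning}

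Fix a graph~$H$ and a prime power $q=p^r$. The aim of this section is to prove the following.

\begin{theorem}\label{thm:pinning}
If $\tr_p(F)$ is elementary for every $q$-constituent~$F$ of~$H$, then $\Hom{q}{\Delta}(H)$ is in $\FP$ for every~$\Delta$. Otherwise, there is a $q$-constituent~$F$, with $\tr_p(F)$ not elementary, such that for all $t$ and~$\Delta$ there is a~$\Delta'$ with
\[
 \Pin{p}{t,\Delta}(\tr_p(F))\leq\Hom{q}{\Delta'}(H).
\]
\end{theorem}

\subsection{Expanding into constituents}

\begin{lemma}\label{lem:expand}
For every non-empty graph~$G$, we have $\hom(G,H)\equiv\sum_Fc_F\hom(G,F)\pmod q$. For every $q$-constituent~$F$, we have $c_F|\Aut(F)|\not\equiv0\pmod q$.
\end{lemma}
\begin{proof}
The second statement holds because $c_F$ was chosen to be least. For the first, observe that
\begin{equation}\label{eq:emb}
 \emb(M,H)\equiv\sum_Fc_F\,\emb(M,F)\pmod q
\end{equation}
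for every non-empty graph~$M$. If $M$ is isomorphic to an induced subgraph of~$H$, this is~\eqref{eq:coeff}. Otherwise, every term is zero.

A homomorphism from $G$ to any graph~$K$ is specified by three things: the partition~$\theta$ of $V(G)$ into preimages, a graph~$M$ on the blocks of~$\theta$ that contains the quotient $G/\theta$, and an isomorphism from~$M$ to an induced subgraph of~$K$. Hence $\hom(G,K)=\sum_{(\theta,M)}\emb(M,K)$, where the range of summation depends only on~$G$. Now sum~\eqref{eq:emb} over these pairs.
\end{proof}

\subsection{Removing twins}

\begin{lemma}\label{lem:twins}
Let $T$ be the union of the twin classes of~$F$ whose sizes are divisible by~$p$, and let $J$ be a partially $F$-labelled graph. For each $j\geq1$, the number of homomorphisms from $J$ to~$F$ that map at least $j$ unpinned vertices into~$T$ is divisible by~$p^j$.
\end{lemma}
\begin{proof}
Group these homomorphisms according to the twin class assigned to each unpinned vertex. The size of a non-empty group is the product of the sizes of the assigned classes, with one factor for each unpinned vertex.
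\end{proof}

\begin{lemma}\label{lem:algorithm}
If $\tr_p(F)$ is elementary, then $\Pin{q}{t,\Delta}(F)$ is in $\FP$ for all $t$ and~$\Delta$.
\end{lemma}
\begin{proof}
We use induction on the number of rounds in the twin reduction. If there are none, then $F$ is elementary and we can count exactly. For each component of the input, we sum over the component of~$F$ that receives it and, when relevant, over the two ways of matching the sides of the bipartitions. Each consistent choice leaves the unpinned vertices independent of one another.

Otherwise, let $T$ be the set deleted in the first round. By Lemma~\ref{lem:twins}, we need only count homomorphisms that map fewer than $r$ unpinned vertices into~$T$. There are polynomially many choices for the preimage~$Y$ of~$T$, and each has $|Y|\leq t+r$. Let $Y'$ be the set of vertices outside~$Y$ that have a neighbour in~$Y$. Then $|Y'|\leq\Delta(t+r)$.

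Try all maps $Y\to T$ and $Y'\to V(F)\setminus T$ that respect the pins and preserve the edges meeting~$Y$. There are a bounded number of them. For each one, delete~$Y$ and pin the vertices of~$Y'$ to their chosen images. Counting the extensions is an instance of $\Pin{q}{t+\Delta(t+r),\Delta}(F-T)$, which is in $\FP$ by induction.
\end{proof}

\subsection{Pinning}

\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
The first statement follows from Lemmas \ref{lem:expand} and~\ref{lem:algorithm}. For the second, let $\mathcal K$ be the set of constituents whose twin reductions are not elementary. By the same lemmas, an oracle for $\Hom{q}{\Delta'}(H)$ lets us compute
\begin{equation}\label{eq:hardpart}
 \sum_{K\in\mathcal K}c_K\hom(G,K)\bmod q
\end{equation}
for graphs~$G$ of maximum degree at most~$\Delta'$. Choose $F\in\mathcal K$ with the most vertices and, subject to that, the most edges. Then $F$ has no injective homomorphism to any other member of~$\mathcal K$.

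Let $J$ be an instance of $\Pin{p}{t,\Delta}(\tr_p(F))$. Applying Lemma~\ref{lem:twins} with $j=1$ in each round gives $\hom(J,\tr_p(F))\equiv\hom(J,F)\pmod p$. Form a graph~$G$ by adding a copy of~$F$ to~$J$ and identifying each pinned vertex with its label. Let $h(K)$ be the number of homomorphisms from $G$ to~$K$ that are injective on the copy of~$F$. M\"obius inversion gives
\[
 h(K)=\sum_\theta\mu(\theta)\hom(G/\theta,K),
\]
where $\theta$ ranges over the partitions of~$V(F)$ and the integers $\mu(\theta)$ do not depend on~$K$. Each $G/\theta$ has maximum degree at most $\Delta'=(t+1)\Delta+|V(F)|$. Using~\eqref{eq:hardpart}, we can therefore compute $\sum_{K\in\mathcal K}c_Kh(K)\bmod q$.

By the choice of~$F$, we have $h(K)=0$ for $K\neq F$. An injective homomorphism from $F$ to itself is an automorphism, so $h(F)=|\Aut(F)|\hom(J,F)$. We have thus computed $c_F|\Aut(F)|\hom(J,F)\bmod q$. Since $q$ does not divide $c_F|\Aut(F)|$, this determines $\hom(J,F)\bmod p$.
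\end{proof}

\section{Hardness gadgets}\label{sec:gadgets}

In this section, $F$ is a non-elementary graph in which no twin class has size divisible by~$p$. We first replace it by a thin bigraph with weights.

\subsection{Passing to a bigraph}\label{sec:bigraph}

Let $\widehat F$ be the bigraph with a copy of~$V(F)$ on each side, in which $u$ on the left is adjacent to $v$ on the right if $uv\in E(F)$. For a bigraph~$G$, the ordinary homomorphisms from $G$ to~$F$ correspond to the side-preserving homomorphisms from $G$ to~$\widehat F$.

Some component of~$\widehat F$ contains an edge and is not complete bipartite. Otherwise, the ends of every odd-length walk in~$F$ would be adjacent. Every bipartite component of~$F$ with an edge would then be complete bipartite, and every non-bipartite component would be complete with all loops, so $F$ would be elementary.

Take such a component and contract each twin class to one vertex, whose weight is the size of the class modulo~$p$. Call the result~$B$. It is thin and is not a single edge. Its weights are non-zero, because the contracted classes are copies of twin classes of~$F$.

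A \emph{frame} is a set of terminals $\{f_v\mid v\in V(B)\}$, with $f_v$ on the same side as~$v$. Suppose that the terminals consist of a frame and further terminals $y_1,\dots,y_\ell$. For a tuple $s=(s_1,\dots,s_\ell)$ of vertices of~$B$ on the corresponding sides, let $B_s$ be the target~$B$ with terminal map $f_v\mapsto v$ and $y_j\mapsto s_j$.

\begin{definition}\label{def:gadgets}
A non-empty set~$S$ of such tuples is \emph{realised} by a gadget~$J$ if $Z_{B_s}(J)=1$ for $s\in S$ and $Z_{B_s}(J)=0$ for $s\notin S$. We say that $B$ \emph{has hardness gadgets} if both of the following hold.
\begin{enumerate}
\item For every $v\in V(B)$, the set $\{v\}$ is realised by a gadget.
\item There are distinct left vertices $a$ and~$b$, with a common neighbour, such that every non-empty subset of $\{a,b\}^2$ or $\{a,b\}^3$ is realised by a gadget.
\end{enumerate}
\end{definition}

\subsection{$\modP{p}$-hardness}

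\begin{theorem}\label{thm:hardness}
If $B$ has hardness gadgets, then $\Pin{p}{t,\Delta}(F)$ is $\modP{p}$-hard for some $t$ and~$\Delta$.
\end{theorem}
\begin{proof}
We first tidy the finitely many gadgets in Definition~\ref{def:gadgets}. Delete every component that contains no terminal. This multiplies all values of the gadget by a non-zero constant, which we remove by gluing together $p-1$ copies. In the gadget for~$\{v\}$, join $y_1$ to $f_u$ for some neighbour~$u$ of~$v$. In the other gadgets, join each $y_j$ to~$f_c$, where $c$ is a common neighbour of $a$ and~$b$. The gadgets still realise the same sets.

Let $\Psi$ be a formula with three literals in each clause. We regard $a$ and~$b$ as truth values. For each variable of~$\Psi$, create $n$ left vertices, where $n\geq2$ is a multiple of $p-1$ and is at least the number of occurrences of the variable. Impose the constraint $\{(a,a),(b,b)\}$ on each consecutive pair of these vertices. Assign a different vertex to each occurrence. For each clause, impose on its three vertices the constraint consisting of the seven satisfying triples in $\{a,b\}^3$. Number all these constraints $1,\dots,M$.

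Next, create disjoint frames $\Phi_0,\dots,\Phi_M$. For each $i\in\{1,\dots,M\}$, add the following gadgets, with new non-terminal vertices each time.
\begin{itemize}
\item For each $v\in V(B)$, add the gadget for~$\{v\}$. Its frame is $\Phi_{i-1}$, and its terminal~$y_1$ is the vertex $f_v$ of~$\Phi_i$.
\item Add the gadget for constraint~$i$. Its frame is~$\Phi_i$, and its other terminals are the vertices of that constraint.
\end{itemize}
Call the resulting bigraph~$G$. Each vertex belongs to at most $|V(B)|+3$ gadgets, so the degrees are bounded by a constant~$\Delta$ that does not depend on~$\Psi$.

Pin each vertex $f_v$ of~$\Phi_0$ to a vertex of~$F$ in the twin class~$v$. This gives a partially labelled graph~$J$ with $t=|V(B)|$ pins. Every component of~$G$ meets~$\Phi_0$, so every homomorphism respecting the pins lands in the chosen component of~$\widehat F$. Grouping by twin classes shows that $\hom(J,F)\bmod p$ equals $Z_B(G)$, where the terminals are now just the vertices of~$\Phi_0$.

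To evaluate $Z_B(G)$, first sum over the non-terminal vertices of each small gadget. By induction on~$i$, an assignment to the remaining vertices contributes zero unless it maps each $f_v\in\Phi_i$ to~$v$. Given this, it contributes zero unless it satisfies all $M$ constraints. The surviving assignments therefore correspond bijectively to the satisfying assignments of~$\Psi$.

In a surviving assignment, each small gadget has value~$1$. The vertices for one variable have total weight $w(a)^n=1$ or $w(b)^n=1$. Each of $\Phi_1,\dots,\Phi_M$ has total weight $\omega=\prod_{v\in V(B)}w(v)\neq0$. So $Z_B(G)$ is $\omega^M$ times the number of satisfying assignments, which we can now recover modulo~$p$.
\end{proof}

\section{Finding hardness gadgets}\label{sec:finding}

We now show that hardness gadgets always exist. We need a description of the isomorphisms between products, and a version of Lov\'asz's theorem for targets.

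\subsection{Products}

\begin{lemma}\label{lem:product}
Let $P_1,\dots,P_m$ and $Q_1,\dots,Q_n$ be prime bigraphs. Every isomorphism from $\prod_iP_i$ to $\prod_jQ_j$ consists of a bijection between the two lists of factors and an isomorphism between each pair of matched factors.
\end{lemma}
\begin{proof}
Use the isomorphism to regard the two products as one bigraph~$K$. Each vertex then has $P$-coordinates and $Q$-coordinates.

\emph{A poset.} For a thin bigraph~$K$, let $X(K)$ consist of the non-empty sets that are intersections of one or more neighbourhoods of right vertices, ordered by inclusion. Represent a right vertex~$v$ by~$N(v)$ and a left vertex~$u$ by $\bigcap_{v\in N(u)}N(v)$. The latter set is $\{u'\mid N(u')\supseteq N(u)\}$, so the representation is injective on each side. Every member of~$X(K)$ contains the representative of a left vertex, and adjacent vertices have comparable representatives. Hence the Hasse diagram of~$X(K)$ is connected.

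Neighbourhoods in a product are products of neighbourhoods. This gives identifications
\[
 X(K)=\prod_iX(P_i)=\prod_jX(Q_j),
\]
under which vertices are represented coordinatewise.

\emph{Translating edges.} An edge of the Hasse diagram changes exactly one $P$-coordinate and exactly one $Q$-coordinate. Call these its $P$-label and its $Q$-label. Take an edge with $Q$-label~$j$, and translate it by moving a different $Q$-coordinate along a Hasse edge. The original edge and its translate are opposite sides of a four-element interval of~$X(K)$.

That interval is also a product of intervals of the posets $X(P_i)$. Either one of these has four elements, or two of them have two elements. In both cases, opposite sides have the same $P$-label. By connectivity, the $P$-label of the edge is unchanged by any change to the $Q$-coordinates other than~$j$.

For $z\in X(K)$, let $g(x)$ have the $j$th $Q$-coordinate of~$x$ and the other $Q$-coordinates of~$z$. We claim that
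\begin{equation}\label{eq:agree}
 \text{if $x$ and $y$ agree on a set $I$ of $P$-coordinates, then so do $g(x)$ and $g(y)$.}
\end{equation}
Indeed, $x$ and $y$ are joined by a path in the Hasse diagram with no $P$-label in~$I$. The map~$g$ sends each edge of the path either to a point or to an edge with the same $P$-label.

\emph{Layers.} Fix a base edge of~$K$. Let $Q^j$ be the subgraph induced by the vertices that agree, in all $Q$-coordinates except possibly the $j$th, with the end of the base edge on their own side. Then $Q^j\cong Q_j$. Define $P^i\cong P_i$ similarly. On each side of~$K$, take $z$ to be the representative of the end of the base edge on that side. Then $g$ induces a map from $V(K)$ onto $V(Q^j)$ that fixes $Q^j$, and \eqref{eq:agree} holds for vertices on the same side.

Let $x$ and~$y$ be on the same side of~$Q^j$. Let $u$ have the $i$th $P$-coordinate of~$x$ and the other $P$-coordinates of~$y$. Two applications of~\eqref{eq:agree} give $g(u)=u$, so $u$ is in~$Q^j$. Hence each side of~$Q^j$ is the product of its projections to the~$P_i$, and $Q^j$ is a product of induced subgraphs of the~$P_i$. Since $Q_j$ is prime, all but one of these subgraphs are single edges. So $Q^j\subseteq P^i$ for some~$i$.

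By symmetry, $P^i\subseteq Q^{j'}$ for some~$j'$. Different layers $Q^j$ and~$Q^{j'}$ meet only in the base edge, so $j'=j$ and $Q^j=P^i$. This gives the bijection between the factors.

Finally, suppose that $Q^j=P^i$ and that $x$ and~$y$ are on the same side and agree in the $i$th $P$-coordinate. By~\eqref{eq:agree}, so do $g(x)$ and~$g(y)$. Both lie in~$P^i$, so they are equal. Thus the $j$th $Q$-coordinate is a function of the $i$th $P$-coordinate. Evaluating on the common layer shows that this function is the isomorphism $P_i\cong P^i=Q^j\cong Q_j$.
\end{proof}

\subsection{A Lov\'asz theorem for targets}

Call a target \emph{reduced} if it has no weight-preserving automorphism of order~$p$. Recall that automorphisms of a target fix the image of every terminal. In the next lemma, it is important that gadgets never identify terminals, since identifying them would not reduce degrees.

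\begin{lemma}\label{lem:Lovasz}
If $K$ and $K'$ are reduced targets and $Z_K(J)=Z_{K'}(J)$ for every gadget~$J$, then $K$ and $K'$ are isomorphic.
\end{lemma}
\begin{proof}
Choose a positive integer~$n_v$ for each $v\in V(K)$. Let $U$ consist of the terminals and $n_v$ copies of each vertex~$v$. Let $\varphi_0\colon U\to V(K)$ extend the terminal map and send each copy to its original.

For a map~$\varphi$ from~$U$ to a target that extends its terminal map, let $E(\varphi)$ be the set of left--right pairs that $\varphi$ maps to edges. For a gadget~$J$ with vertex set~$U$, the value $Z_K(J)$ is the total weight of the maps with $E(\varphi)\supseteq E(J)$. By inclusion--exclusion over edge sets, the total weight of the maps with
\begin{equation}\label{eq:pattern}
 E(\varphi)=E(\varphi_0)
\end{equation}
is the same for $K$ and~$K'$.

Suppose that $\varphi$, mapping to either target, satisfies~\eqref{eq:pattern}. Let $\alpha(v)$ be the image under~$\varphi$ of the first copy of~$v$. Then $\alpha$ preserves edges and non-edges, so it is injective because $K$ is thin. If $\alpha$ is also surjective, then $\varphi(u)$ and $\alpha(\varphi_0(u))$ are twins for every $u\in U$, so they are equal. In that case $\varphi=\alpha\circ\varphi_0$, and $\alpha$ is an isomorphism of targets.

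For maps to~$K$, surjectivity is automatic. The total weight of the maps satisfying~\eqref{eq:pattern} is therefore
\[
 \sum_{\alpha\in\Aut(K)}\ \prod_{v\in V(K)}w(\alpha(v))^{n_v}.
\]
As a function of $(n_v)$, this is a sum of $\Fp$-valued characters of the group $(\mathbb Z/(p-1)\mathbb Z)^{V(K)}$. Two automorphisms give the same character exactly when they lie in the same coset of the weight-preserving subgroup. By Cauchy's theorem, the order of that subgroup is not divisible by~$p$. Distinct characters are linearly independent, so the sum is non-zero for some choice of~$(n_v)$.

For this choice, some map to~$K'$ satisfies~\eqref{eq:pattern}, and it gives an injection $\alpha\colon V(K)\to V(K')$. By symmetry, there is also an injection in the other direction. So $\alpha$ is surjective and hence is an isomorphism.
\end{proof}

\subsection{Realising relations}

Write the bigraph of Section~\ref{sec:bigraph} as a product of primes, $B=P_1\times\dots\times P_m$. We do not assume that the weights factorise. For a tuple~$s$ of vertices, let $\pr_i(s)$ be the tuple of their $i$th coordinates.

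\begin{lemma}\label{lem:separate}
Let $S$ be a non-empty set of tuples, and let $e$ be a tuple with $\pr_i(e)\notin\pr_i(S)$ for some~$i$. There is a gadget~$J$ such that $Z_{B_e}(J)=0$ and $Z_{B_s}(J)\neq0$ for all $s\in S$.
\end{lemma}
\begin{proof}
Suppose not, and consider the targets
\[
 K=\prod_{s\in S}B_s\qquad\text{and}\qquad K'=K\times(B_e)^{p-1}.
\]
Whenever $Z_K(J)\neq0$, we have $Z_{B_e}(J)\neq0$ and so $Z_{B_e}(J)^{p-1}=1$. Hence $Z_K=Z_{K'}$.

A \emph{factor of type $(j,u)$} is the bigraph~$P_j$ with the terminal map that sends each $f_v$ to the $j$th coordinate of~$v$ and sends $(y_1,\dots,y_\ell)$ to the tuple~$u$. Call a target \emph{standard} if it is a product of such factors, equipped with arbitrary non-zero weights. Both $K$ and $K'$ are standard. The type $(i,\pr_i(e))$ occurs in~$K'$ but not in~$K$.

Consider an isomorphism between standard targets. By Lemma~\ref{lem:product}, it maps each factor isomorphically to another. Suppose that it maps a factor of type $(j,u)$ to one of type $(j',u')$. Because it respects the frame, it sends the $j$th coordinate of each $v\in V(B)$ to the $j'$th coordinate of~$v$. If $j\neq j'$, this is impossible, since two left vertices of~$B$ can agree in coordinate~$j$ and differ in coordinate~$j'$. So $j=j'$, the map on this factor is the identity, and $u=u'$. Thus, isomorphic standard targets have the same types, and every automorphism simply permutes factors of equal type.

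Now suppose that a standard target has a weight-preserving automorphism~$\alpha$ of order~$p$. Composition with~$\alpha$ permutes the homomorphisms from any gadget and preserves their weights. The orbits of size~$p$ cancel, so restricting the target to the fixed points of~$\alpha$ does not change any gadget's value. The fixed points are the vertices whose coordinates are constant on each cycle of the permutation of factors. They induce a smaller standard target, with one factor for each cycle. It has the same set of types as before.

Repeating this step turns $K$ and~$K'$ into reduced targets that agree on all gadgets but have different sets of types. This contradicts Lemma~\ref{lem:Lovasz}.
\end{proof}

\begin{theorem}\label{thm:exist}
The bigraph~$B$ has hardness gadgets.
\end{theorem}
\begin{proof}
Let $S$ be a non-empty set of tuples that is the product of its projections $\pr_1(S),\dots,\pr_m(S)$. Lemma~\ref{lem:separate} applies to every $e\notin S$. Gluing together the resulting gadgets gives one that is non-zero exactly on~$S$. Gluing $p-1$ copies of that gadget realises~$S$.

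Every singleton is the product of its projections. Since $P_1$ is connected and has at least two left vertices, it has two distinct left vertices with a common neighbour. Extend these three vertices by a fixed edge in each other factor. We obtain left vertices $a$ and~$b$ of~$B$ that have a common neighbour and differ only in the first coordinate. Every non-empty subset of $\{a,b\}^2$ or $\{a,b\}^3$ is then the product of its projections.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no prime is hard, then Theorem~\ref{thm:pinning} gives a polynomial-time algorithm modulo each maximal prime power dividing~$k$. The Chinese remainder theorem combines the answers.

Suppose that $p$ is hard, and let $q$ be the largest power of~$p$ dividing~$k$. Take the constituent~$F$ supplied by Theorem~\ref{thm:pinning}. The graph $\tr_p(F)$ is not elementary and has no twin class of size divisible by~$p$. By Theorems \ref{thm:hardness} and~\ref{thm:exist}, $\Pin{p}{t,\Delta}(\tr_p(F))$ is $\modP{p}$-hard for some $t$ and~$\Delta$. For a suitable~$\Delta'$, we have
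\[
 \Pin{p}{t,\Delta}(\tr_p(F))\leq\Hom{q}{\Delta'}(H)\leq\Hom{k}{\Delta'}(H).
\]
The largest of these bounds~$\Delta'$ works for all hard primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
An automorphism of order~$p$ acts on the embeddings of any graph~$F$. Removing the orbits of size~$p$ repeatedly gives $\emb(F,H)\equiv\emb(F,H^{*p})\pmod p$. Also, $p$ does not divide $|\Aut(H^{*p})|$. It follows from~\eqref{eq:coeff} that $H^{*p}$, if non-empty, is the only $p$-constituent, and that its coefficient is~$1$.

Every twin class of~$H^{*p}$ has fewer than $p$ vertices, since $p$~twins could be permuted cyclically. So $\tr_p(H^{*p})=H^{*p}$ and Theorem~\ref{thm:main} gives hardness. Membership in $\modP{p}$ is immediate.
\end{proof}

\section{The degree bound}\label{sec:degree}

\subsection{Unrestricted inputs}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We encode $A$ by a graph with sorts, and then remove the sorts.

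\emph{Sorts.} Let $D$ be the domain of~$A$. Define a graph~$C$ whose vertices are partitioned into the following sorts: the set~$D$; for each relation~$R$, the set of tuples of~$R$; for each position~$i$ of each relation~$R$, a copy $D_{R,i}$ of~$D$; and one isolated vertex. Join each element of~$D$ to its copies. Join each tuple of~$R$ to the copy of its $i$th entry in~$D_{R,i}$, for every~$i$. Number the sorts $L_1,\dots,L_m$, with the isolated vertex last, and put $L_h=\emptyset$ for $h>m$.

The \emph{sorted problem} is to count, modulo~$p$, the homomorphisms to~$C$ from a graph in which every vertex has a prescribed sort. It is equivalent to $\CSP{p}(A)$. In one direction, use the incidence graph of the instance, with a vertex of sort $D_{R,i}$ subdividing each incidence. In the other, replace each vertex of a tuple sort by a tuple of variables with the corresponding constraint. Replace each vertex of sort $D$ or $D_{R,i}$ by one variable. Every edge then either identifies two variables or makes the answer zero, and isolated vertices of sort~$L_m$ can be ignored.

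\emph{The target.} Define a graph~$\Lambda$ with levels $0,\dots,m+1$. Level~$0$ is a single vertex, adjacent to all of level~$1$. Level~$1$ is $V(C)\times\mathbb Z_p$, with $(b,i)$ adjacent to $(b',j)$ when $bb'\in E(C)$. For each $b\in L_h$, attach to $(b,0)$ one path with $h$ new vertices and, if $h>1$, a further $p-1$ paths with $h-1$ new vertices each. These paths ascend through levels $2,3,\dots$. For all $h\geq1$ and $b\in V(C)$,
\begin{equation}\label{eq:paths}
 \#\{\text{paths at $(b,0)$ with at least $h$ new vertices}\}\equiv
 \begin{cases}1&\text{if }b\in L_h\\0&\text{otherwise}\end{cases}\pmod p .
\end{equation}

Let $H$ have vertex set $V(\Lambda)\times\mathbb Z_p$. Join $(u,i)$ to $(v,j)$ if $uv\in E(\Lambda)$ and either $u$ and~$v$ are on the same level, or the higher of the two has second coordinate~$0$.

Given a homomorphism $\psi\colon G\to\Lambda$, call a vertex of~$G$ a \emph{source} if none of its neighbours is mapped to a lower level. In a lift of~$\psi$ to~$H$, each source may have any second coordinate, while every other vertex must have second coordinate~$0$. So $\psi$ has $p^j$ lifts, where $j\geq1$ is the number of sources.

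Suppose that $x$ is the only source and has level~$\ell$. Every vertex has a descending path to~$x$, and edges change the level by at most one. So each vertex~$v$ has level $\ell+\dist(x,v)$. Conversely, these levels make $x$ the only source. Let $N(x,\ell)$ count the homomorphisms to~$\Lambda$ with these levels. Then
\begin{equation}\label{eq:sources}
 \hom(G,H)\equiv p\sum_{x,\ell}N(x,\ell)\pmod{p^2}.
\end{equation}
This is zero unless $G$ is connected and has radius at most $m+1$. For each~$\Delta$, there are finitely many such graphs of maximum degree at most~$\Delta$. Hence $\Hom{p^2}{\Delta}(H)$ is in $\FP$.

\emph{Reducing to the sorted problem.} Let $G$ be connected and fix $x$ and~$\ell$, which determine all the levels. If an edge lies within a level other than~$1$, then $N(x,\ell)=0$, so assume that there is no such edge. If $\ell\geq2$, then $N(x,\ell)$ is the number of attached paths that are long enough to receive~$G$.

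Suppose that $\ell\leq1$. If a vertex on level~$1$ has no neighbour on level~$2$, then its $\mathbb Z_p$-coordinate is free and $N(x,\ell)\equiv0\pmod p$. Otherwise, consider a component of the subgraph induced by the levels $2$ and above, and let $h+1$ be its top level. It must map into one attached path. Its neighbours on level~$1$, of which there is at least one, must all map to the vertex $(b,0)$ at which that path is attached. By~\eqref{eq:paths}, summing over the component imposes just the condition $b\in L_h$, modulo~$p$. After identifying these neighbours for each component, we have an instance of the sorted problem on level~$1$. (The answer is zero if a vertex receives two different sorts.) By~\eqref{eq:sources}, $\Hom{p^2}{}(H)\leq\CSP{p}(A)$.

\emph{Reducing from the sorted problem.} Given an instance, add two isolated vertices of sort~$L_m$, which does not change the answer. Join a new vertex~$x$ to all vertices of the instance. Then attach a path with $h$ new vertices to each vertex of sort~$L_h$. Call the result~$G$.

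The two added vertices give two pendant paths of length $m+1$ at~$x$. Every vertex other than~$x$ is at distance at least $m+2$ from the end of one of them. So only $N(x,0)$ can be non-zero in~\eqref{eq:sources}. By the preceding analysis, $N(x,0)$ is congruent modulo~$p$ to the answer to the sorted instance. We recover it from $\hom(G,H)\bmod p^2$.
\end{proof}

\subsection{Dependence on the target}

\begin{proposition}\label{prop:degree}
For every prime~$p$ and every~$\Delta$, there is a loop-free graph~$H$ such that $\Hom{p}{\Delta}(H)$ is in $\FP$ but $\Hom{p}{\Delta'}(H)$ is $\modP{p}$-complete for some~$\Delta'$.
\end{proposition}
\begin{proof}
Take $d>\max\{2\Delta,5\}$ and a simple graph~$\Gamma$ on $\{1,\dots,d\}$ with no non-trivial automorphism. The right vertices of~$H$ are the singletons~$\{i\}$ and the edges of~$\Gamma$. On the left, take one copy of each even subset of $\{1,\dots,d\}$ and $p-1$ copies of each odd subset. Join a copy of~$X$ to the right vertex~$Y$ if $Y\subseteq X$.

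The only isolated vertex is the empty set. In the other component, the two sides have different numbers of twin classes, so automorphisms preserve the sides. The inclusions between the neighbourhoods of right vertices determine~$\Gamma$, so automorphisms fix the right side pointwise. Hence they only permute twins, and none has order~$p$. As $H$ is not elementary, Corollary~\ref{cor:prime} gives~$\Delta'$.

Now let $G$ be connected and bipartite, with at least one edge and maximum degree at most~$\Delta$. Fix which side of~$G$ maps to the left, choose a vertex~$v$ on that side, and fix the images of all other vertices. The images of the neighbours of~$v$ have a union~$Y$ of size at most $2\Delta<d$. The number of possible images for~$v$ is congruent to $\sum_{X\supseteq Y}(-1)^{|X|}=0$ modulo~$p$. So $\hom(G,H)\equiv0\pmod p$. Non-bipartite graphs also give zero. Thus, an input of maximum degree at most~$\Delta$ has count zero if it has an edge, and count $|V(H)|^{|V(G)|}$ otherwise.
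\end{proof}

\end{document}
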